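\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,titlesec,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\YL}{\mathcal{YL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Gal}{\mathrm{Gal}}

\titleformat{\section}[runin]{\normalfont\large\bfseries}{\thesection.}{1em}{}
\titlespacing{\section}{0pt}{1.5ex plus .1ex minus .2ex}{1em}

\title{The conductor bound for global dimensions\\ via Frobenius--Schur indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
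\maketitle

\begin{abstract}
A.\ Schopieray bounded the character sums $\sum_\sigma\chi(\sigma)/\sigma(D)$, where $D$ is the global dimension of a spherical fusion category, in terms of the conductor of $\chi$. His proof rests on the congruence subgroup theorem and on the representation theory of $\mathrm{SL}_2(\mathbb{Z}/\ell^a)$. We give a short proof which uses neither: the bound follows by averaging Frobenius--Schur indicators, because the $n$th indicator lies in $\Q(\zeta_n)$. We also replace the computer search in his determination of the possible global dimensions below $\sqrt5$ by an argument with units.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $\C$ is a complex spherical fusion category \cite{ENO} and $D:=\dim(\C)$. Little is known about which real numbers occur as $D$. V.\ Ostrik showed that they do not accumulate at $1$, and with P.\ Etingof he found those below $\frac45\sqrt3$ by computer \cite[Theorem 4.1.1 and Proposition A.1.1]{O3}. Recently A.\ Schopieray \cite{S} reached $\sqrt5$ by means of a new constraint on the Galois conjugates of $D$.

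To state it, let $\KK_1$ be the field generated by the dimensions of the objects of $\C$, and put $\KK_0:=\Q(D)$ and $G_i:=\Gal(\KK_i/\Q)$. The degree $e:=[\KK_1:\KK_0]$ is the order of the dimensional grading group \cite{GS}. For a character $\chi$ of $G_i$, of conductor $\ff(\chi)$, put
\begin{equation}
\hat g_i(\chi):=\sum_{\sigma\in G_i}\chi(\sigma)/\sigma(D).
\end{equation}
Our purpose is a simpler proof of the main result of that paper, \cite[Theorem 5.1]{S}.

\begin{theoremintro}[Theorem~\ref{thm:main}]
Every character $\chi$ of $G_1$ satisfies $|\hat g_1(\chi)|^2\le1/\ff(\chi)$. Equivalently, every character $\chi$ of $G_0$ satisfies $|\hat g_0(\chi)|^2\le1/(e^2\ff(\chi))$.
\end{theoremintro}

In \cite{S} the number $\hat g_1(\chi)$ is realized as a matrix coefficient of the modular representation of the Drinfeld center $\ZC$. The congruence subgroup theorem \cite{NS3} and Galois symmetry \cite{DLN} reduce the bound to a norm estimate for $\mathrm{SL}_2(\mathbb{Z}/\ell^a)$. That estimate is proved by decomposing an induced representation into cells, and the primes $\ell$ are then recombined.

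None of these steps is needed here. We use instead two basic properties of the Frobenius--Schur indicators $\nu_n$, due to S.-H.\ Ng and P.\ Schauenburg \cite{NS1,NS2}. Since $\nu_n$ takes values in $\Q(\zeta_n)$, its $\chi$-component vanishes unless $\ff(\chi)$ divides $n$. Since $\nu_n$ is a trace of the $n$th power of the twist, its average over $n$ sees only the central objects of trivial twist. The factor $1/\ff(\chi)$ in the theorem is just the proportion of integers $n$ which survive in this average. The argument also gives an exact formula for the gap in the inequality (Corollary~\ref{cor:gap}).

Several ingredients have precedents. The numbers $\lambda(Y)$ of Section~\ref{sec:ind} are the coordinates of the vector $s\,w_\chi$ in \cite{S}, and the idea of bounding the part of that vector with trivial twist comes from there. Isolating the summands of the induced unit in a sum over $\ZC$ goes back to Ostrik \cite[Section 2]{O2}, \cite[Theorem 3.1.1]{O3}. The two descriptions of the indicators are played against each other in the Cauchy theorems of \cite{KSZ,NS2}, and indicators are used as moments of a distribution of twists in \cite[Section 4]{DPP}. What we add is the identity \eqref{eq:key}, which replaces the representation theory.

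The application in \cite{S} can be simplified as well. Let $\phi:=\frac12(1+\sqrt5)$ and $D_m:=\sqrt5\,(1-\phi^{-2m})$ for $m\ge1$. Write $\alpha_3\approx1.841$ and $\alpha_5\approx2.156$ for the least roots of $z^3-14z^2+49z-49$ and $z^3-42z^2+245z-343$, respectively.

\begin{theoremintro}[Theorem~\ref{thm:small}]
If $D<\sqrt5$, then $D$ is $1$, $2$, $\alpha_3$, $\alpha_5$ or one of the $D_m$. Each of $1,2,\alpha_3,\alpha_5,D_1,D_2,D_3$ occurs.
\end{theoremintro}

This is \cite[Theorem 7.1]{S}, where the proof includes a machine enumeration of $7{,}252$ cubic and $370{,}181$ quartic polynomials. Our proof leaves six cases, which are checked by hand.

Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:ind} contains two short lemmas on indicators, from which Section~\ref{sec:thm} deduces the bound. Section~\ref{sec:example} illustrates the proof, and Section~\ref{sec:small} treats the dimensions below $\sqrt5$.

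\section{The dimension orbit}\label{sec:prelim}

The letter $X$ always runs over the simple objects of $\C$, and $Y$ over those of $\ZC$. The dimensions $\dim(X)=\dim(X^*)$ are real algebraic integers \cite{ENO}, and $D=\sum_X\dim(X)^2$. Let $F:\ZC\to\C$ be the forgetful functor, so that $\dim(Y)=\sum_X[F(Y):X]\dim(X)$. The twists $\theta_Y$ are roots of unity; let $N$ be the least common multiple of their orders. The indicator $\nu_n(X)$ is the trace of the rotation of $\mathrm{Hom}(\mathbf 1,X^{\otimes n})$, an operator whose $n$th power is the identity. We quote three facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item For all $n\ge1$, $\nu_n(X)\in\Q(\zeta_n)$ \cite[Theorem 5.1]{NS1}.
\item For all $n\ge1$,
\begin{equation}\label{eq:NS}
\nu_n(X)=\sum_Y[F(Y):X]\,\theta_Y^{\,n}\,\frac{\dim(Y)}{D},
\end{equation}
and $\nu_N(X)=\dim(X)$ \cite[Theorem 4.1 and Proposition 4.5]{NS2}.
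\item To each homomorphism $\psi$ from the Grothendieck ring of $\C$ to $\mathbb{C}$ corresponds a simple object of $\ZC$ with twist $1$ and dimension $D/\sum_X\psi(X)\psi(X^*)$. Distinct homomorphisms give non-isomorphic objects \cite[Theorems 2.5 and 2.13]{O2}.
\end{enumerate}

By (F1) and (F2), $\KK_1$ is a real subfield of $\Q(\zeta_N)$. The conductor of a character $\chi$ of $G_1$ is characterized as follows: the fixed field of $\ker\chi$ lies in $\Q(\zeta_n)$ exactly when $\ff(\chi)\mid n$. In particular $\ff(\chi)\mid N$.

The homomorphisms $\sigma\circ\dim$ for $\sigma\in G_1$ are distinct. So (F3) gives $|G_1|$ distinct simple objects $A_\sigma$ of $\ZC$ with
\begin{equation}\label{eq:A}
\theta_{A_\sigma}=1\qquad\text{and}\qquad\dim(A_\sigma)/D=\sigma(1/D).
\end{equation}
These homomorphisms also obey the usual orthogonality relation
\begin{equation}\label{eq:orth}
\sum_X\sigma\bigl(\dim(X)/D\bigr)\,\tau\bigl(\dim(X)\bigr)=\delta_{\sigma,\tau}\qquad(\sigma,\tau\in G_1).
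\end{equation}
Indeed, we may assume $\sigma=1$, and then the case $\tau=1$ is the formula for $D$. The element $R=\sum_X\dim(X)[X]$ satisfies $[V]R=\dim(V)R$ for every object $V$. Hence any homomorphism other than $\dim$ vanishes on $R$, which is the case $\tau\neq1$.

\section{The indicators}\label{sec:ind}

Fix a character $\chi$ of $G_1$ and write $\ff:=\ff(\chi)$. The field $\LL:=\Q(\zeta_{N!})$ contains $\Q(\zeta_n)$ for every $n\le N$. Regard $\chi$ as a character of $\Gal(\LL/\Q)$ and define a $\Q$-linear map $\Lambda:\LL\to\mathbb{C}$ by
\begin{equation}
\Lambda(x):=\frac1{[\LL:\KK_1]}\sum_{\gamma\in\Gal(\LL/\Q)}\chi(\gamma)\,\gamma(x).
\end{equation}
Then $\Lambda(\gamma(x))=\overline{\chi(\gamma)}\,\Lambda(x)$, and $\Lambda(x)=\sum_{\sigma\in G_1}\chi(\sigma)\sigma(x)$ for $x\in\KK_1$. For an object $V$ of $\C$ or $\ZC$ put $\lambda(V):=\Lambda(\dim(V)/D)$. For $1\le n\le N$ and $m\mid N$ put
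\begin{equation}
b_n:=\sum_X\overline{\lambda(X)}\,\Lambda(\nu_n(X))\qquad\text{and}\qquad W_m:=\sum_{Y:\ \theta_Y^m=1}|\lambda(Y)|^2.
\end{equation}

\begin{lemma}\label{lem:vanish}
If $\ff\nmid n$, then $b_n=0$.
\end{lemma}

\begin{proof}
The fixed field of $\ker\chi$ is not contained in $\Q(\zeta_n)$, so some $\gamma\in\Gal(\LL/\Q(\zeta_n))$ has $\chi(\gamma)\ne1$. By (F1), $\gamma$ fixes $\nu_n(X)$. Thus $\Lambda(\nu_n(X))=\overline{\chi(\gamma)}\,\Lambda(\nu_n(X))$, which forces $\Lambda(\nu_n(X))=0$.
\end{proof}

\begin{lemma}\label{lem:average}
For every $m\mid N$ we have $W_m=\frac mN\,(b_m+b_{2m}+\dots+b_N)$.
\end{lemma}

\begin{proof}
The mean of $\theta_Y^{\,n}$ over $n=m,2m,\dots,N$ is $1$ if $\theta_Y^m=1$ and $0$ otherwise. Average \eqref{eq:NS} over these $n$, and then apply $\Lambda$:
\begin{equation}
\frac mN\sum_{j=1}^{N/m}\Lambda(\nu_{jm}(X))=\sum_{Y:\ \theta_Y^m=1}[F(Y):X]\,\lambda(Y).
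\end{equation}
Multiply by $\overline{\lambda(X)}$ and sum over $X$, using $\sum_X[F(Y):X]\,\lambda(X)=\lambda(Y)$.
\end{proof}

\section{The theorem and a corollary}\label{sec:thm}

\begin{theorem}\label{thm:main}
For any spherical fusion category $\C$, every character $\chi$ of $G_1$ satisfies $|\hat g_1(\chi)|^2\le1/\ff(\chi)$. Equivalently, every character $\chi$ of $G_0$ satisfies $|\hat g_0(\chi)|^2\le1/(e^2\ff(\chi))$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:average} for $m=1$, $\ff$ and $N$. By Lemma~\ref{lem:vanish}, the sums for $m=1$ and $m=\ff$ have the same nonzero terms $b_n$, so
\begin{equation}\label{eq:key}
W_\ff=\ff\,W_1.
\end{equation}
For $m=N$, the equality $\nu_N(X)=\dim(X)$, the reality of $\KK_1$ and \eqref{eq:orth} give
\begin{equation}
W_N=b_N=\sum_{\sigma,\tau\in G_1}\overline{\chi(\sigma)}\chi(\tau)\sum_X\sigma\bigl(\dim(X)/D\bigr)\,\tau\bigl(\dim(X)\bigr)=|G_1|.
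\end{equation}
By \eqref{eq:A}, each $A_\sigma$ contributes $|\Lambda(\sigma(1/D))|^2=|\hat g_1(\chi)|^2$ to $W_1$. Therefore
\begin{equation}\label{eq:chain}
\ff\,|G_1|\,|\hat g_1(\chi)|^2\le\ff\,W_1=W_\ff\le W_N=|G_1|,
\end{equation}
which is the first statement. Summing over cosets of $\Gal(\KK_1/\KK_0)$ shows that $\hat g_1(\chi)=e\,\hat g_0(\chi)$ if $\chi$ factors through $G_0$, and that $\hat g_1(\chi)=0$ otherwise. So the two statements are equivalent.
\end{proof}

Keeping the terms discarded in \eqref{eq:chain} gives the following.

\begin{corollary}\label{cor:gap}
With $\mathcal{Y}:=\{A_\sigma:\sigma\in G_1\}$,
\begin{equation}
|G_1|\bigl(1-\ff\,|\hat g_1(\chi)|^2\bigr)=\ff\sum_{Y\notin\mathcal{Y}:\ \theta_Y=1}|\lambda(Y)|^2+\sum_{Y:\ \theta_Y^\ff\ne1}|\lambda(Y)|^2.
\end{equation}
Thus the bound is attained if and only if $\lambda$ vanishes on every $Y$ in these two sums.\qed
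\end{corollary}

\begin{note}
Fact (F3) is also an input of \cite{S}, and the $S$-matrix enters our argument only through it. Facts (F1) and (F2) precede the congruence subgroup theorem, which is proved in \cite{NS3} by generalizing them.
\end{note}

\section{An example: the Yang--Lee category}\label{sec:example}

The category $\YL$ has simple objects $\mathbf 1$ and $\eta$, with $\dim(\eta)=-\phi^{-1}$ and $D=D_1$. Here $\KK_1=\Q(\sqrt5)$ and $N=5$, and we take $\chi$ to be the character of conductor $5$. The indicators $\nu_1(\eta),\dots,\nu_5(\eta)$ are $0,1,1,0,-\phi^{-1}$, so only the last survives $\Lambda$. The center is $\YL\boxtimes\YL^{\mathrm{rev}}$. Its two simple objects of trivial twist have $\lambda=\pm1/\sqrt5$. The other two have twists of order $5$ and $\lambda=-2/\sqrt5$. Hence $W_1=\frac25$ and $W_5=\frac25+\frac85=2$, in agreement with \eqref{eq:key}. Both sums in Corollary~\ref{cor:gap} are empty, and indeed $\hat g_1(\chi)=1/\sqrt5$.

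\section{Global dimensions below $\sqrt5$}\label{sec:small}

\begin{theorem}\label{thm:small}
If $D<\sqrt5$, then $D$ is $1$, $2$, $\alpha_3$, $\alpha_5$ or one of the $D_m$. Each of $1,2,\alpha_3,\alpha_5,D_1,D_2,D_3$ is the global dimension of a spherical fusion category.
\end{theorem}

We need only two properties of $D$, and both pass to its Galois conjugates. First, $D$ is a totally positive algebraic integer and every $\sigma(D)/D$ is a unit \cite[Corollary 1.4]{O1}. Second, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:bound}
|\hat g_0(\chi)|\le\ff(\chi)^{-1/2}\quad\text{for all characters $\chi$ of $G_0$}.
\end{equation}
In the four lemmas below, $D<\sqrt5$ is a number with these properties which is the least of its conjugates, and $d:=[\KK_0:\Q]$. As in \cite{S} we first bound $d$; the cases $d=2,3,4$ are then settled using the units $\sigma(D)/D$.

Since $\KK_0$ is real, the characters of $G_0$ are even. So a character of order $n>1$ and conductor $\ff$ has $2n\mid\varphi(\ff)$, where $\varphi$ is Euler's function. Exactly six nontrivial even primitive characters have conductor below $11$, with conductors $5,7,7,8,9,9$ and orders $2$ or $3$. The conductor of a real quadratic field is its discriminant, one of $5,8,12,13,17,\dots$.

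\begin{lemma}\label{lem:degree}
We have $d\le4$.
\end{lemma}

\begin{proof}
Fourier inversion and \eqref{eq:bound} give $d/\sqrt5<d/D=\sum_\chi\hat g_0(\chi)\le\sum_\chi\ff(\chi)^{-1/2}$. With $w(\ff):=5^{-1/2}-\ff^{-1/2}$, this says
\begin{equation}\label{eq:weights}
\sum_{\chi\ne1}w(\ff(\chi))<1-5^{-1/2}<0.553.
\end{equation}
The function $w$ is increasing and $w(5)=0$. At $7,8,9,11,13,35$ it exceeds $0.069$, $0.093$, $0.113$, $0.145$, $0.169$, $0.278$, respectively.
\begin{itemize}
\item If $d\ge8$, the sum is at least $2w(7)+w(8)+2w(9)+w(11)>0.6$.
\item If $d=5$ or $7$, it is at least $4w(11)>0.58$.
\item If $d=6$, the two characters of order $6$ have a conductor $\ff_6$ with $12\mid\varphi(\ff_6)$, so $\ff_6\ge13$. If the quadratic character has conductor at least $8$, the sum is at least $w(8)+2w(7)+2w(13)>0.569$. Otherwise $5\mid\ff_6$, so $\ff_6\ge35$ and the sum is at least $2w(35)>0.556$.
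\end{itemize}
Each case contradicts \eqref{eq:weights}.
\end{proof}

\begin{lemma}\label{lem:two}
If $d=2$, then $D=D_m$ for some $m\ge1$.
\end{lemma}

\begin{proof}
Let $D'$ be the conjugate of $D$ and $\ff$ the conductor of $\KK_0$. Then $\epsilon:=D'/D>1$ is a unit of norm $1$, so $t:=\epsilon+\epsilon^{-1}-2$ is a positive integer. The bound \eqref{eq:bound} reads $D\ge\sqrt{\ff}\,(1-\epsilon^{-1})$. If $\ff=8$, then $\epsilon\ge3+2\sqrt2$ and $D>2.3$. If $\ff\ge12$, then $t\ge2$, because $t=1$ means $\epsilon=\phi^2$; so $\epsilon\ge2+\sqrt3$ and $D>2.5$. Hence $\ff=5$ and $\epsilon=\phi^{2m}$ for some $m\ge1$.

Now $r:=D/D_m$ satisfies $1\le r<\epsilon/(\epsilon-1)$, and $rt=(D'-D)/\sqrt5$ is a rational integer. Since $0\le rt-t<t/(\epsilon-1)=1-\epsilon^{-1}<1$, we get $r=1$.
\end{proof}

Put $p_j:=4\sin^2(j\pi/7)$, so that $p_1\approx0.75302$, $p_2\approx2.44504$ and $p_3\approx3.80194$ are the roots of $z^3-7z^2+14z-7$. From $p_1p_2p_3=7$ and $p_2=p_1(4-p_1)$ one finds $\alpha_3=p_1p_2$ and $\alpha_5=7p_1/p_2$.

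\begin{lemma}\label{lem:three}
If $d=3$, then $D$ is $\alpha_3$ or $\alpha_5$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $G_0$, and let $\ff\in\{7,9,13,\dots\}$ be the conductor of $\KK_0$. The units $u:=D/\sigma(D)$ and $v:=D/\sigma^2(D)$ lie in $(0,1)$. For $\chi\ne1$,
\begin{equation}
q:=D^2|\hat g_0(\chi)|^2=1+u^2+v^2-u-v-uv=\tfrac34(1-v)^2+\bigl(u-\tfrac{1+v}2\bigr)^2.
\end{equation}
This is symmetric in $u$ and $v$, so \eqref{eq:bound} gives
\begin{equation}\label{eq:cubic}
\sqrt{\ff q}\le D<\sqrt5\qquad\text{and}\qquad u,v>1-\sqrt{20/(3\ff)}.
\end{equation}

\noindent\emph{The case $\ff\ge9$.} Choose $\sigma$ so that $v<u$. The conjugates of $u$ are $u$, $v/u$ and $1/v$, so the norm of $u-1$ is the positive integer
\begin{equation}
k=(1-u)(1-v/u)(1/v-1)\le(1-\sqrt v)^2(1/v-1).
\end{equation}
The right side decreases with $v$. If $\ff\ge13$, then $v>\frac14$ by \eqref{eq:cubic}, and $k<1$, which is absurd. If $\ff=9$, then $v>\frac18$ and $k<3$. But here $3$ is totally ramified, so $\sigma$ acts trivially on the residue field $\mathbb{F}_3$ of the prime above it. Modulo that prime, $u\equiv u^3\equiv u\,\sigma(u)\,\sigma^2(u)=1$. Hence $3\mid k$, a contradiction.

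\smallskip
\noindent\emph{The case $\ff=7$.} Choose $\sigma$ so that $p_1\mapsto p_2\mapsto p_3$. The field $\KK_0$ has class number $1$, so its units are generated by $-1$ and $\sin(j\pi/7)/\sin(\pi/7)$ for $j=2,3$ \cite[Lemma 8.1 and Theorem 8.2]{W}. The unit $2\cos(\pi/7)$ has exactly one negative conjugate, so all eight sign patterns occur and totally positive units are squares. They are therefore generated by $p_2/p_1$ and $p_3/p_2$, and for some $a,b\in\mathbb{Z}$,
\begin{equation}
\frac{\sigma(D)}D=\Bigl(\frac{p_2}{p_1}\Bigr)^a\Bigl(\frac{p_3}{p_2}\Bigr)^b=\frac{\sigma(\delta)}{\delta},\qquad\text{where}\quad\delta:=7^{-\lfloor(a+b)/3\rfloor}p_1^ap_2^b.
\end{equation}
Thus $D/\delta$ is rational. It is an integer, because $\delta$ has valuation $0$, $1$ or $2$ at the totally ramified prime above $7$ and is a unit at all other primes.

By \eqref{eq:cubic}, $1/u$ and $1/v$ lie in $(1,42)$. Put $\ell_1:=\log(p_2/p_1)\approx1.1777$ and $\ell_2:=\log(p_3/p_2)\approx0.4414$. Then $\ell_1a+\ell_2b$ and $(\ell_1+\ell_2)a-\ell_1b$ both lie in $(0,3.74)$. Eliminating $b$ gives $0<a<2.9$, and the second condition then leaves six pairs. The last column below lists the multiples of $\delta$ in $[\sqrt{7q},\sqrt5)$.
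\begin{center}
\begin{tabular}{cccccc}
\toprule
$(a,b)$ & $\delta$ & $u$ & $v$ & $\sqrt{7q}$ & possible $D$\\
\midrule
$(1,-1)$ & $0.3080$ & $0.4789$ & $0.0610$ & $2.156$ & $7\delta=\alpha_5$\\
$(1,0)$ & $0.7530$ & $0.3080$ & $0.1981$ & $1.992$ & none\\
$(1,1)$ & $1.8412$ & $0.1981$ & $0.6431$ & $1.841$ & $\delta=\alpha_3$\\
$(2,0)$ & $0.5670$ & $0.0949$ & $0.0392$ & $2.472$ & none\\
$(2,1)$ & $0.1981$ & $0.0610$ & $0.1274$ & $2.401$ & none\\
$(2,2)$ & $0.4843$ & $0.0392$ & $0.4136$ & $2.219$ & none\\
\bottomrule
\end{tabular}
\end{center}
By \eqref{eq:cubic}, $D$ is $\alpha_3$ or $\alpha_5$.
\end{proof}

\begin{lemma}\label{lem:four}
We have $d\ne4$.
\end{lemma}

\begin{proof}
Suppose $d=4$. Let $\mathbb{E}$ be a quadratic subfield of $\KK_0$ whose conductor $\ff_0$ is least. Write $\Gal(\KK_0/\mathbb{E})=\{1,\tau\}$ and pick $\sigma\in G_0\setminus\{1,\tau\}$. Let $\ff_1\le\ff_2$ be the conductors of the two characters with $\chi(\tau)=-1$. If $G_0$ is cyclic, these have order $4$, so $\ff_1\ge15$. If $G_0$ is not cyclic and $\ff_0=5$, then $\ff_1\ge8$ and $\ff_2=5\ff_1$. In the remaining case $\ff_1\ge12$ and $\ff_2\ge17$, since no biquadratic field has subfields of conductors $8$, $12$ and $13$. In all cases
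\begin{equation}
\tfrac12(1/\ff_1+1/\ff_2)\le c:=\tfrac3{40}.
\end{equation}

Put $x:=1/D$, $P:=x-\tau(x)>0$, $Q:=\sigma(P)$ and $s:=\sigma(x+\tau(x))$. The sums $\hat g_0$ for those two characters are $P\pm\chi(\sigma)Q$, and the sum for the character of $\mathbb{E}$ is $2x-P-s$. So \eqref{eq:bound} and $x>1/\sqrt5$ give
\begin{equation}
P^2+Q^2\le c\qquad\text{and}\qquad s>h-P>0,\qquad\text{where}\quad h:=2/\sqrt5-\ff_0^{-1/2}.
\end{equation}

The unit $u:=\tau(x)/x\in(0,1)$ satisfies $\tau(u)=u^{-1}$, so $t:=u+u^{-1}-2$ is a totally positive integer of $\mathbb{E}$. From $u=1-P/x>1-\sqrt{3/8}$ we get $t=(1-u)^2/u<1$. Its conjugate $t':=\sigma(t)$ satisfies
\begin{equation}
\frac{t'}{t'+4}=\frac{Q^2}{s^2}<\frac{c-P^2}{(h-P)^2}\le\frac c{h^2-c},
\end{equation}
where the last inequality rearranges to $(hP-c)^2\ge0$. Hence $t'<4c/(h^2-2c)$, which gives $t'<6$ if $\ff_0=5$ and $t'<2.2$ if $\ff_0\ge8$.

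Since $t<1\le tt'$, the difference $t'-t$ is a positive integer multiple of $\sqrt{\ff_0}$. This forces $\ff_0=5$ and $t'-t\in\{\sqrt5,2\sqrt5\}$, so that $t=\frac12(3-\sqrt5)$ or $t=3-\sqrt5$. Finally, $y:=u-u^{-1}$ satisfies $\tau(y)=-y$ and $y^2=t(t+4)$. So $y\,\sigma(y)$ lies in $\mathbb{E}=\Q(\sqrt5)$, and its square $tt'(t+4)(t'+4)$ is $29$ or $176$. Neither number is a square in $\Q(\sqrt5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
A rational $D$ is an integer, hence $1$ or $2$. Otherwise Lemmas~\ref{lem:degree}--\ref{lem:four} show that the least conjugate of $D$ is $\alpha_3$, $\alpha_5$ or some $D_m$. The second smallest conjugates of these numbers are $7/p_2>2.8$, $7p_2/p_3>4.5$ and $\phi^{2m}D_m>3.6$. So $D$ is itself the least conjugate.

The examples are those collected in \cite{S}. The numbers $1,2,D_1,D_2$ belong to $\mathrm{Vec}$, $\mathrm{Vec}_{\mathbb{Z}/2}$, $\YL$ and $\YL\boxtimes\YL$. The adjoint subcategories of $\C(\mathfrak{sl}_2,5)$ and $\C(\mathfrak{sl}_3,4)$ have dimensions $7/p_1$ and $7p_3/p_1$, by the formulas of \cite[Section 3.3]{BK}. The even part of the 2D2 subfactor \cite{MP} has dimension $20+8\sqrt5$. These three numbers are conjugate to $\alpha_3$, $\alpha_5$ and $D_3$, and Galois conjugation of categories preserves sphericality.
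\end{proof}

\end{document}
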